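\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\mathrm{reg}}
\numberwithin{equation}{section}
\title[Coincidences and the genus of pseudoholomorphic curves]
{Coincidences of pseudoholomorphic maps and the area bound for the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of Zhang's theorem that the genus, the self-intersections
and the total curvature of a closed simple pseudoholomorphic curve in a compact
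almost Hermitian manifold grow at most quadratically with its area. Stokes'
theorem on a Riemann surface bounds the number of points where two distinct
pseudoholomorphic maps agree by a constant times their total area. A dimension
count produces a correspondence on the domain of the curve with many fixed
points. Comparing the two counts gives the theorem, with an explicit constant and
with tangential self-intersections included.
\end{abstract}
\maketitle

\section{Introduction}
Doan and Walpuski~\cite{DW} studied whether the area of a simple
pseudoholomorphic curve controls its genus. Zhang~\cite[Theorem~1.1]{Zhang}
showed that it does in every compact almost Hermitian manifold, with a quadratic
bound, and used this to settle the primitive case of
\cite[Question~1.14]{DWCount}. This paper proves Zhang's theorem by an elementary
argument in which all the analysis takes place in one complex variable.

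Throughout, $(X,J,g)$ is a smooth compact almost Hermitian manifold and
$\eta=g(J\cdot,\cdot)$. A $J$-holomorphic map $v$ from a closed Riemann surface
has area $E(v)=\int v^*\eta$. Consider a nonconstant such map $u:C\to X$ with $C$
connected, and abbreviate $dA=u^*\eta$ and $E=E(u)$. It is called \emph{simple}
when it is not a multiple cover of another curve. On the set $C_{\reg}$ where
$du\ne0$, it has a second fundamental form $\II$ and a mean curvature vector
$H=\operatorname{tr}\II$. Let $b_p\ge0$ be the order to which $du$ vanishes at
$p$, and define
\[
 B(u)=\sum_{p\in C}b_p,\qquad
 W(u)=\sum_{\{p,q\}}(b_p+1)(b_q+1).
\]
The second sum runs over all unordered pairs of distinct points with $u(p)=u(q)$.

\begin{theorem}\label{thm:main}
There is a constant $K>0$, determined by $(X,J,g)$, for which every simple
$J$-holomorphic curve $u:C\to X$ with closed connected domain obeys
\begin{equation}\label{eq:genus}
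 g(C)+W(u)\le\left(\frac{KE}{2\pi}-1\right)^2 .
\end{equation}
If $S_+=\max\{0,\sup\Sec_X\}$ and $H_*$ bounds $|H|$ for all these curves, then
also
\begin{equation}\label{eq:curv}
 \int_{C_{\reg}}|\II|^2\,dA+4\pi B(u)+8\pi W(u)
 \le(2S_++H_*^2)E+\frac{2K^2}{\pi}E^2-8KE .
\end{equation}
\end{theorem}

Theorem~1.1 of \cite{Zhang} is this statement with the sum $W(u)$ restricted to
pairs whose tangent lines differ, counted either once or with the weight above.
It is therefore contained in Theorem~\ref{thm:main}. We obtain $K=4\Lambda^2$,
where $\Lambda$ is the Lipschitz constant in \eqref{eq:Lambda}.

The proof compares two counts. Section~\ref{sec:coincidence} shows that distinct
$J$-holomorphic maps $v_1,v_2$ from a closed connected Riemann surface agree at
no more than $\frac K{2\pi}(E(v_1)+E(v_2))$ points, counted with multiplicity.
Section~\ref{sec:correspondence} constructs holomorphic maps
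$\varphi_1,\varphi_2:\Sigma\to C$ of a common degree $e$ for which
$u\circ\varphi_1$ and $u\circ\varphi_2$ must agree at least
$2e\bigl(1+\sqrt{g(C)+W(u)}-\varepsilon\bigr)$ times. These two maps have total
area $2eE$, and \eqref{eq:genus} results. Section~\ref{sec:curvature} deduces
\eqref{eq:curv} from the Gauss--Bonnet theorem, in the same way as
\cite[\S4]{Zhang}.

The proof in \cite{Zhang} integrates the square of a singular two-form over
$C\times C$. This requires a division by the diagonal in polar coordinates, a
regularization at branch points and double points, a limiting connection on a
circle bundle, and a degree computation on three-spheres. It also takes the
finiteness of the set of double points as an input. The sequel
\cite[\S2]{Zhang2} refines that method with iterated blow-ups, and its bound
contains further singularity terms, one of which, for branch points, is not
pursued here. None of these steps is needed below. Apart from textbook facts on
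curves and surfaces, we quote only the similarity principle and the existence of
injective points of a simple curve.

Three ideas are taken from \cite{Zhang}: working with the diagonal of
$C\times C$, bounding $\bar\partial$ of a displacement vector by the vector
itself, and differentiating its angular form. Lemma~\ref{lem:zeros} is an
estimate of a familiar type, comparable to the Pl\"ucker estimates of
\cite{FLPP}. The auxiliary divisor in Section~\ref{sec:correspondence} is built
in the manner of Diophantine approximation, where Vojta~\cite{Vojta} used such
divisors on $C\times C$. Its fixed points are counted by the classical
Cayley--Brill formula \cite[Chapter~2, \S5]{GH}.

\section{Coincidences of two pseudoholomorphic maps}\label{sec:coincidence}
Let $z=x+iy$ denote a local holomorphic coordinate on a Riemann surface. For a
smooth vector-valued function $s$, let $\ord_\sigma s$ be the degree of its first
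nonzero Taylor term at the point $\sigma$, or $\infty$ if there is none.
Hermitian products on $\mathbb C^N$ are linear in the second variable.

We use the similarity principle in the following form
\cite[Theorem~2.3.5]{MS}. If a smooth $\mathbb C^N$-valued function satisfies
$s_{\bar z}=Qs$ with $Q$ a bounded measurable matrix function, then near each
zero it is the product of a continuous invertible matrix function and a
holomorphic vector function.

\begin{lemma}\label{lem:zeros}
Let $\Sigma$ be a closed connected Riemann surface and $\mu\ge0$ a continuous
two-form on it. Suppose that $s:\Sigma\to\mathbb C^N$ is smooth, is not
identically zero, and satisfies
\[
 |s_{\bar z}|^2\,dx\wedge dy\le|s|^2\mu .
\]
Then $s$ has finitely many zeros. In a coordinate centered at any of them,
$s=az^k+O(|z|^{k+1})$ for some $k\ge1$ and $a\ne0$. Moreover
$\pi\sum_\sigma\ord_\sigma s\le\int_\Sigma\mu$.
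\end{lemma}
\begin{proof}
The similarity principle applies with $Q=s_{\bar z}s^*/|s|^2$, extended by zero
where $s=0$. Since $\Sigma$ is connected, every zero is isolated and has finite
order $k$. There $s_{\bar z}=O(|z|^k)$, so the Taylor term of degree $k$ is
holomorphic and equals $az^k$.

Away from the zeros put $\hat s=s/|s|$ and
$\theta=\im\langle\hat s,d\hat s\rangle$, and let $\Pi$ be the orthogonal
projection onto $(\mathbb Cs)^\perp$. Then
$d\hat s=\Pi\,ds/|s|+i\theta\hat s$. Using $s_x=s_z+s_{\bar z}$ and
$s_y=i(s_z-s_{\bar z})$, we find
\[
 d\theta=2\im\langle\hat s_x,\hat s_y\rangle\,dx\wedge dy
 =2\,\frac{|\Pi s_z|^2-|\Pi s_{\bar z}|^2}{|s|^2}\,dx\wedge dy\ \ge\ -2\mu .
\]
Near a zero of order $k$ we have $\theta=k\im(dz/z)+O(1)$. By Stokes' theorem,
the integral of $d\theta$ outside shrinking discs about the zeros tends to
$-2\pi\sum_\sigma\ord_\sigma s$. This limit is at least $-2\int_\Sigma\mu$.
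\end{proof}

Embed $X$ in some $\mathbb R^N$, and scale the embedding so that the Euclidean
length of each tangent vector is at most its $g$-length. For $\xi\in X$ let
$\hat J(\xi)$ be the real $N\times N$ matrix that acts as $J$ on $T_\xi X$ and as
zero on the Euclidean normal space. The map $\hat J$ is smooth, so it has a smooth
compactly supported extension to $\mathbb R^N$. Hence there is $\Lambda>0$ such
that, in the operator norm,
\begin{equation}\label{eq:Lambda}
 \|\hat J(\xi)-\hat J(\xi')\|\le\Lambda|\xi-\xi'|\qquad(\xi,\xi'\in X).
\end{equation}
Set $K=4\Lambda^2$ and $\kappa=K/2\pi$. From now on, differences of maps into $X$
are taken in $\mathbb R^N$.

\begin{proposition}\label{prop:coincidence}
Let $v_1,v_2:\Sigma\to X$ be distinct $J$-holomorphic maps from a closed
connected Riemann surface. They may be constant or multiply covered. Then
\[
 \sum_{\sigma\in\Sigma}\ord_\sigma(v_1-v_2)\le\kappa\bigl(E(v_1)+E(v_2)\bigr).
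\]
\end{proposition}
\begin{proof}
Write $J_j=\hat J\circ v_j$ and consider
\[
 s=(1-iJ_1)(v_1-v_2):\Sigma\longrightarrow\mathbb C^N .
\]
Its real part is $v_1-v_2$. Thus $|v_1-v_2|\le|s|$, and $s$ and $v_1-v_2$ vanish
to the same order at every point. The Cauchy--Riemann equation says that
$2(v_j)_{\bar z}=(1+iJ_j)(v_j)_x$, and so $(1-iJ_j)(v_j)_{\bar z}=0$. Therefore
\[
 s_{\bar z}=-i(J_1)_{\bar z}(v_1-v_2)+i(J_1-J_2)(v_2)_{\bar z}.
\]
Put $\lambda_j=|(v_j)_x|_g=|(v_j)_y|_g$, so that
$v_j^*\eta=\lambda_j^2\,dx\wedge dy$. We have $|(v_2)_{\bar z}|\le\lambda_2$,
while \eqref{eq:Lambda} gives $\|(J_1)_{\bar z}\|\le\Lambda\lambda_1$ and
$\|J_1-J_2\|\le\Lambda|s|$. Hence
$|s_{\bar z}|\le\Lambda(\lambda_1+\lambda_2)|s|$. Now apply
Lemma~\ref{lem:zeros} with $\mu=2\Lambda^2(v_1^*\eta+v_2^*\eta)$.
\end{proof}

Take $v_1=u$ and let $v_2$ be the constant $u(p)$. The proposition and the
expansion of $s$ at $p$ give
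\begin{equation}\label{eq:local}
 \kappa E\ge1,\qquad
 u(z)-u(p)=\re(az^{k})+O(|z|^{k+1}),\quad a\in\mathbb C^N\setminus\{0\}.
\end{equation}
Differentiating this Taylor expansion shows that $k=b_p+1$.

\section{A correspondence with many fixed points}\label{sec:correspondence}
Write $\gamma=g(C)$ and let $\Delta\subset C\times C$ be the diagonal. At a point
$(p,q)$ we use holomorphic coordinates $z_1,z_2$ centered at $p$ and $q$.

\subsection{The auxiliary divisor}
The next statement involves only the Riemann surface $C$.

\begin{proposition}\label{prop:aux}
Attach a positive integer $k_p$ to each $p\in C$. Let $P$ be a finite subset of
$(C\times C)\setminus\Delta$, put $W_P=\frac12\sum_{(p,q)\in P}k_pk_q$, and let
$t>\sqrt{\gamma+W_P}$. Then there are integers $m\ge1$ and $0\le e\le tm$, a
closed Riemann surface $\Sigma$, possibly disconnected or empty, and a
holomorphic map $\varphi=(\varphi_1,\varphi_2):\Sigma\to C\times C$ with finite
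fibers such that
\begin{enumerate}
\item[(a)] $\varphi_1$ and $\varphi_2$ have total degree $e$, and no component of
$\Sigma$ maps into $\Delta$;
\item[(b)] the divisor $\varphi^*\Delta$ has degree at least $2e+2\gamma m$;
\item[(c)] for each $(p,q)\in P$,
\[
 \sum_{\sigma\in\varphi^{-1}(p,q)}
 \min\{k_p\ord_\sigma(z_1\circ\varphi_1),\ k_q\ord_\sigma(z_2\circ\varphi_2)\}
 \ge mk_pk_q .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Take $m$ large, put $n=m+\lfloor tm\rfloor$, and let $L$ be a line bundle of
degree $n$ on $C$. We look for a nonzero holomorphic section $f$ of
$L\boxtimes L$ that vanishes to order at least $m$ along $\Delta$ and whose germ
at each $(p,q)\in P$ lies in the ideal $(z_1^{k_p},z_2^{k_q})^m$.

The space of all sections contains $H^0(L)\otimes H^0(L)$. By Riemann's
inequality its dimension is at least $(n+1-\gamma)^2$. The conormal bundle of
$\Delta$ is $T^*C$, so a section vanishing to order at least $j$ along $\Delta$
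has its $j$th normal derivative in $H^0(C,L^2\otimes(T^*C)^j)$. For $j<m$ this
bundle has degree $2n+j(2\gamma-2)\ge0$, and its space of sections has dimension
at most the degree plus one. Vanishing along $\Delta$ thus imposes at most
\[
 \sum_{j=0}^{m-1}\bigl(2n+j(2\gamma-2)+1\bigr)=2nm+(\gamma-1)m^2+O(m)
\]
linear conditions. The monomials $z_1^az_2^b$ outside $(z_1^k,z_2^\ell)^m$ are
those with $\lfloor a/k\rfloor+\lfloor b/\ell\rfloor<m$, and there are
$k\ell m(m+1)/2$ of them. So $P$ imposes at most $W_Pm(m+1)$ further conditions.
The space of solutions has dimension at least
\[
 n^2-2nm-(\gamma-1+W_P)m^2+O(m)=(t^2-\gamma-W_P)m^2+O(m).
\]
Fix $m$ so large that this is positive, and choose a solution $f\ne0$.

Write the divisor of $f$ as $\nu\Delta+\Gamma$, where $\nu\ge m$ and $\Gamma$ is
effective and does not contain $\Delta$. Let $\Sigma$ be the disjoint union of
the normalizations of the components of $\Gamma$, each repeated according to its
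multiplicity, and let $\varphi$ be the natural map. The intersection number of
$\Gamma$ with a fiber of either projection is $e=n-\nu\le tm$. This proves (a).
Since $\Delta^2=2-2\gamma$,
\[
 \deg\varphi^*\Delta=\Gamma\cdot\Delta=2n-\nu(2-2\gamma)=2e+2\gamma\nu ,
\]
which proves (b).

For (c), write $k=k_p$ and $\ell=k_q$, and put $h=z_1^k-cz_2^\ell$. Choose
$c\ne0$ so that the leading terms of the two summands of $h\circ\varphi$ cancel
at none of the finitely many points over $(p,q)$. The sum in (c) is then
$\sum_\sigma\ord_\sigma(h\circ\varphi)$. As $f$ is a local equation for $\Gamma$
at $(p,q)$, this is the local intersection number of $f=0$ with $h=0$. It equals
$\dim\mathcal O/(f,h)$, where $\mathcal O=\mathbb C\{z_1,z_2\}$
\cite[Chapter~I, \S3.2]{GLS}. Modulo $h$, the ideal $(z_1^k,z_2^\ell)^m$ is
generated by $z_2^{\ell m}$. Hence
\[
 \dim\mathcal O/(f,h)\ \ge\ \dim\mathcal O/(z_2^{\ell m},\,z_1^k-cz_2^\ell)
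 =mk\ell . \qedhere
\]
\end{proof}

\subsection{Comparison of the two counts}
We now prove \eqref{eq:genus}. Let $u$ be simple, put $k_p=b_p+1$, and let $P$ be
any finite set of ordered pairs $(p,q)$ with $p\ne q$ and $u(p)=u(q)$. Apply
Proposition~\ref{prop:aux} with some $t>\sqrt{\gamma+W_P}$, and set
$v_j=u\circ\varphi_j$. Each $v_j$ is $J$-holomorphic and has area $eE$.

The maps $v_1$ and $v_2$ differ on every component of $\Sigma$. To see this,
recall that a simple curve satisfies $u^{-1}(u(p))=\{p\}$ for all but countably
many $p$ \cite[Proposition~2.5.1]{MS}. On a given component one of the
$\varphi_j$ is nonconstant, hence onto. If $v_1=v_2$ there, then
$\varphi_1=\varphi_2$ at infinitely many points, and so on the whole component.
This contradicts (a).

At a point $\sigma$ with $\varphi(\sigma)\in\Delta$, the order of $v_1-v_2$ is at
least the multiplicity of $\sigma$ in $\varphi^*\Delta$, because $u$ is
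Lipschitz. Near $(p,q)\in P$, expansion \eqref{eq:local} gives
$u(z_1)-u(z_2)=O(|z_1|^{k_p}+|z_2|^{k_q})$. So at a point $\sigma$ over $(p,q)$
the order of $v_1-v_2$ is at least the minimum in (c). Add these orders using (b)
and (c), and apply Proposition~\ref{prop:coincidence} to each component:
\[
 2e+2\gamma m+2W_Pm\ \le\ \sum_{\sigma\in\Sigma}\ord_\sigma(v_1-v_2)
 \ \le\ 2\kappa eE .
\]
Since $\kappa E\ge1$ and $e\le tm$, it follows that
\[
 \gamma+W_P\le(\kappa E-1)\frac em\le(\kappa E-1)\,t .
\]
Letting $t$ decrease to $\sqrt{\gamma+W_P}$ yields
$\gamma+W_P\le(\kappa E-1)^2$. The supremum of $W_P$ over all choices of $P$ is
$W(u)$. This proves \eqref{eq:genus}, and in particular that $W(u)$ is finite.

\begin{remark}[Relation to Zhang's proof]
Let $F_1,F_2$ be the fiber classes of $C\times C$.
Proposition~\ref{prop:coincidence} implies that $\kappa E(F_1+F_2)-\Delta$ meets
every curve nonnegatively. Its square is $2((\kappa E-1)^2-\gamma)$, so the bound
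for the genus alone also follows from the standard fact that a nef class has
nonnegative square; compare \cite[\S3.1]{FM}. Up to a factor $2\pi$ and the
choice of $K$, this is the class that \cite{Zhang} represents by a singular form.
\end{remark}

\section{Branch points and total curvature}\label{sec:curvature}
It remains to prove \eqref{eq:curv}. Both ingredients are classical: the mean
curvature bound of Gray~\cite{Gray} and the Gauss--Bonnet formula with cone
points~\cite{Troyanov}. We include their short proofs.

Let $\nabla$ be the Levi--Civita connection of $g$, and let $\tau$ be a local
unit tangent field on $C_{\reg}$. Since $J$ preserves the tangent and normal
spaces, $\II(\zeta,J\tau)=J\II(\zeta,\tau)+((\nabla_\zeta J)\tau)^\perp$ for every
tangent vector $\zeta$. Taking $\zeta=J\tau$ and $\zeta=\tau$ and using the
symmetry of $\II$ gives
\[
 H=\bigl((\nabla_{J\tau}J)\tau+J(\nabla_\tau J)\tau\bigr)^\perp .
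\]
Thus a uniform bound $H_*$ exists.

Near $p\in C$ write $u^*g=\rho\,|dz|^2$ and $z=re^{i\vartheta}$. By
\eqref{eq:local}, the smooth function $\rho=\frac12(|u_x|_g^2+|u_y|_g^2)$ lies
between two positive multiples of $r^{2b_p}$. So there are finitely many critical
points. Also, the first Taylor term of $\rho$ is homogeneous of degree $2b_p$ and
positive away from the origin, whence $r\partial_r\log\rho\to2b_p$ uniformly as
$r\to0$. The total geodesic curvature of the circle $|z|=r$ is therefore
\[
 \int_0^{2\pi}\bigl(1+\tfrac12r\partial_r\log\rho\bigr)\,d\vartheta
 \longrightarrow2\pi(1+b_p).
\]
Let $C_r$ be obtained from $C$ by deleting the disc $|z|<r$ about each critical
point, and let $K_C$ be the Gaussian curvature of $u^*g$. Each deletion lowers
the Euler characteristic by one, so Gauss--Bonnet gives
\[
 \lim_{r\to0}\int_{C_r}K_C\,dA=2\pi\bigl(2-2\gamma+B(u)\bigr).
\]
Integrate the Gauss equation $|\II|^2=2\Sec_X(du(TC))+|H|^2-2K_C$ over $C_r$ and
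let $r\to0$. By monotone convergence,
\[
 \int_{C_{\reg}}|\II|^2\,dA+4\pi B(u)\le(2S_++H_*^2)E+8\pi(\gamma-1).
\]
Finally, \eqref{eq:genus} is equivalent to
\[
 8\pi\bigl(\gamma-1+W(u)\bigr)\le\frac{2K^2}{\pi}E^2-8KE .
\]
The sum of the last two inequalities is \eqref{eq:curv}, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
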